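\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
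\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}

\begin{document}

\title{Kodaira types of genus one curves over imperfect residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G20, 14H25, 14J27, 11G07}

\begin{abstract}
We compare the reduction of a genus one curve with that of its Jacobian
over a discrete valuation ring whose residue field need not be perfect.
In residue characteristic at least $5$, the special fiber is a Kodaira
configuration over a purely inseparable extension of some degree $f$,
and the type of the Jacobian is the $f$-th power of the type of the curve.
For instance, a curve of type $\II^*$ can have a Jacobian of type $\II$.
We determine which types, multiplicities and degrees occur.
As an application, we compute the resulting correction to the canonical
bundle formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

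Let $C$ be a smooth projective curve of genus one over the fraction field
of a discrete valuation ring $R$, and let $E$ be its Jacobian.
For complex elliptic surfaces, Kodaira \cite{Ko} showed that a singular fiber
has the same type as the corresponding fiber of the Jacobian fibration,
up to a multiplicity.
Liu, Lorenzini and Raynaud \cite[Thm.~6.6]{LLR} proved this for every $R$
with algebraically closed residue field $k$.
For perfect $k$ they also proved that the regular models of $C$ and $E$ have the
same determinant of cohomology \cite[Thm.~3.1]{LLR},
and Mitsui \cite{Mi} studied the special fibers in this generality.

Imperfect residue fields occur at the generic points of divisors
on any variety of dimension at least two in characteristic $p$,
and at the vertical divisors of arithmetic surfaces.
Szydlo \cite{Sz} described the fibers of $E$ in this case.
For $p\geq 5$ they are those of Kodaira's list.
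For torsors, semi-stable Jacobians are treated in \cite[\S 8]{LLR},
and the examples of \cite[\S 9]{LLR} show that the hypothesis on $k$
cannot simply be dropped.
As far as we know, the relation between the types of $C$ and $E$
has remained open, for every $p$, when $E$ has additive reduction.

In this paper we determine the relation for all residue fields of
characteristic $p\geq5$, in equal and in mixed characteristic.
We may take $R$ complete and $k$ separably closed.
Let $m$ be the greatest common divisor of the multiplicities in the special fiber
of a regular model of $C$, and write the index of $C$ as $mf$.
We show that the fiber is $m$ times a Kodaira configuration $T$ over a purely
inseparable extension of $k$ of degree $f$, and that
\begin{equation}\label{eq:main}
\text{$E$ has type $T^f$,}
\end{equation}
where $T^f$ is the type whose monodromy matrix is the $f$-th power of that of $T$
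(Theorem \ref{thm:main}).
For $f=1$ this is the theorem of Liu, Lorenzini and Raynaud.
When $f$ is an odd power of $p$, passing from $C$ to $E$ makes the exchanges
\[
\II\leftrightarrow\II^*,\quad \IV\leftrightarrow\IV^*\quad(p\equiv2 \bmod 3),
\qquad
\III\leftrightarrow\III^*\quad(p\equiv 3 \bmod 4).
\]
So the fiber of $C$ can have more components than that of $E$, or fewer.
We also prove that the two determinants of cohomology differ by
$(fe(T)-e(T^f))/12$, where $e(T)$ is the Euler number
(Theorem \ref{thm:defect}),
and that every triple $(T,m,f)$ allowed by Theorem \ref{thm:main} occurs
(Theorem \ref{thm:exist}).

For $p=2,3$ the same results hold if $E$ becomes semi-stable over a tame extension.
We do not classify the remaining curves in these two characteristics.
Their fibers need not be Kodaira configurations (Example \ref{ex:wild}).

In section \ref{sect:ss}, we treat semi-stable Jacobians.
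The models in this case are known (cf.~\cite[\S 8]{LLR}).
We include proofs because we need precise information about them.
The main point is that, for good reduction, the reduced fiber of $C$
is obtained from the fiber of $E$ by an isogeny of degree exactly $mf$.

In section \ref{sect:add}, we pass to additive Jacobians by the classical
method of taking a cyclic quotient of a semi-stable model.
For potentially good reduction, the type of the quotient is determined by two characters,
one along the fiber and one transverse to it.
On passing from $E$ to $C$, the first is raised to the power $mf$ and the second
to the power $1/m$.
The two factors $m$ cancel, and the remaining factor $f$ gives \eqref{eq:main}.

In section \ref{sect:exist}, we construct curves with prescribed invariants.
We start from wild multiple fibers of the kind studied by Katsura and Ueno \cite{KU},
and convert part of their multiplicity into inseparability by a base change.
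We also give an example by equations, in which \eqref{eq:main} can be checked directly.
Two facts on tame quotients are collected in the appendix.

\medskip
{\bf Notation.}
\begin{enumerate}
\item
$R$ is a complete discrete valuation ring with fraction field $K$, uniformizer $t$
and separably closed residue field $k$ of characteristic $p>0$.
Minimal regular models commute with strict henselization and completion,
so this is no restriction.
A finite extension of $k$ is purely inseparable and separably closed,
and has no non-trivial $k$-automorphism.
For a finite extension $L/K$, we write $\cO_L$ for the valuation ring and $v_L$ for the
normalized valuation. $G_K$ is the absolute Galois group.
\item
A {\it genus one curve} $C$ is smooth, projective and geometrically connected over $K$.
It is a torsor under its Jacobian $E$.
Its {\it period} is its order in $H^1(K,E)$, and its {\it index} is the greatest common divisor
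of the degrees of its closed points.
Since translations act trivially on $H^1(E,\cO_E)$, there is a canonical identification
$V:=H^1(C,\cO_C)=H^1(E,\cO_E)$.
\item
A {\it model} of $C$ is a flat projective $R$-scheme $X$ with generic fiber $C$.
We denote the minimal regular model of $E$ by $J$.
For a coherent sheaf $Q$ supported on $X_k$, $\chi(Q)$ is computed with lengths over $R$.
See \cite[Ch.~9, 10]{Liu} for the theory of regular models.
\item
$E$ is {\it tame} if it has semi-stable reduction over $K(t^{1/d})$ for some $d$ prime to $p$.
If $p\geq5$, every elliptic curve is tame.
\item
We use Kodaira's configurations in their normal crossings form.
The numbers in the last column are multiplicities.
The last six dual graphs are stars, and each arm is listed from the center outwards.
\[
\begin{array}{c|c|c|l}
T&d(T)&e(T)&\text{configuration}\\ \hline
\I_0&1&0&\text{a smooth curve of genus one, } 1\\
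\I_n\ (n>0)&1&n&\text{a cycle of $n$ curves, all } 1\\
\I_n^*\ (n\geq0)&2&n+6&\text{a chain of $n+1$ curves 2, two curves 1 at each end}\\
\II&6&2&6;\ (3),(2),(1)\\
\III&4&3&4;\ (2),(1),(1)\\
\IV&3&4&3;\ (1),(1),(1)\\
\IV^*&3&8&3;\ (2,1),(2,1),(2,1)\\
\III^*&4&9&4;\ (2),(3,2,1),(3,2,1)\\
\II^*&6&10&6;\ (3),(4,2),(5,4,3,2,1)
\end{array}
\]
\item
For $f$ prime to $d(T)$, we define $T^f$ as follows.
We set $(\I_n)^f:=\I_{nf}$ and $(\I_n^*)^f:=\I^*_{nf}$.
If $d(T)\geq3$, then $T^f:=T$ for $f\equiv1 \bmod d(T)$,
and $T^f$ is obtained by adding or removing the star for $f\equiv-1 \bmod d(T)$.
The map $T\mapsto T^f$ is injective.
\end{enumerate}

\section{Semi-stable Jacobians.}\label{sect:ss}

\subsection{Reduction types and the defect.}

\begin{defn}\label{defn:type}
Let $\ell$ be a finite extension of $k$ and set $f:=[\ell:k]$.
A genus one curve $C$ has {\it type $T$ over $\ell$ with multiplicity $m$}
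if it has a regular model $X$ with the following properties.
\begin{enumerate}
\item[(i)]
$X_k$ is a normal crossings divisor whose configuration is $T$,
with all multiplicities multiplied by $m$.
\item[(ii)]
If $T=\I_0$, then $(X_k)_{\rm red}$ is a smooth curve of genus one over $\ell$.
Otherwise the normalization of each component is $\PP^1_\ell$,
and the nodes and their preimages have residue field $\ell$.
\end{enumerate}
We then call $(T,m,f)$ the {\it invariants} of $C$.
\end{defn}

The relations $X_k\cdot Z=0$ show that the self-intersection numbers of the components $Z$
are $f$ times the classical ones.
So $X$ is the minimal regular model unless $T=\II,\III,\IV$.
In these cases we reach the minimal model by contracting $3,2,1$ curves respectively,
and we recover $X$ by blowing up the points where the fiber does not have normal crossings.
Hence $T$, $m$ and $\ell$ depend only on $C$.

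\begin{lem}\label{lem:index}
If $C$ has invariants $(T,m,f)$, then its index is $mf$.
\end{lem}

\begin{proof}
The degree of a closed point of $C$ is the intersection number of its closure with $X_k$.
This is divisible by $mf$, since every closed point of $X_k$ has residue field containing $\ell$.
Conversely, there is a component of multiplicity $m$, and it has an $\ell$-point which is not a node.
A horizontal divisor meeting it transversally at this point has degree $mf$.
\end{proof}

For a model $X$ of $C$ we have $H^0(X,\cO_X)=R$.
Let $\Lambda(X)\subset V$ be the image of $H^1(X,\cO_X)$, and let $\tau(X)$ be the
length of the torsion submodule of $H^1(X,\cO_X)$. We set
\[
\lambda(X):=\det H^1(X,\cO_X)=t^{-\tau(X)}\Lambda(X)\subset V .
\]
This lattice commutes with base change to $\cO_L$.
It does not change when rational singularities are resolved,
and in particular it is the same for all regular models.

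\begin{defn}
The {\it defect} $\delta(C)\in\ZZ$ is defined by $\lambda(X)=t^{\delta(C)}\lambda(J)$,
where $X$ is a regular model of $C$.
\end{defn}

\begin{lem}\label{lem:lambda}
Let $h:X_1\to X_2$ be a finite morphism of models which is the identity on $C$,
and set $Q:=h_*\cO_{X_1}/\cO_{X_2}$.
If $\chi(Q)=0$, then $\lambda(X_1)=\lambda(X_2)$.
\end{lem}

\begin{proof}
Take determinants in the exact sequence
\[
0\to H^0(Q)\to H^1(X_2,\cO_{X_2})\to H^1(X_1,\cO_{X_1})\to H^1(Q)\to0 . \qedhere
\]
\end{proof}

\subsection{Good reduction.}

Assume that $E$ extends to an elliptic curve $\cE$ over $R$.

\begin{prop}\label{prop:good}
Let $X$ be the minimal regular model of $C$, and let $n$ be the period of $C$.
\begin{enumerate}
\item[(1)]
The action of $E$ on $C$ extends to an action of $\cE$ on $X$.
We have $X_k=mD$ for an integral curve $D$.
\item[(2)]
Set $\ell:=H^0(D,\cO_D)$ and $f:=[\ell:k]$.
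Then $D$ is a torsor under $A:=\cE_\ell/H$, where $H\subset\cE_\ell[n]$ is a subgroup scheme
of order $mf$. In particular $C$ has invariants $(\I_0,m,f)$, and $mf$ divides $n^2$.
\item[(3)]
$\delta(C)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)
There is a morphism $\nu:C\to\Pic^n_C\cong E$ of degree $n^2$ with
$\nu(a+x)=na+\nu(x)$.
For the moment, let $X$ denote the normalization of $\cE$ in the function field of $C$.
Since $R$ is excellent, $\nu:X\to\cE$ is finite.
The scheme $\cE\times_RX$ is smooth over $X$, hence normal.
The morphism $\cE\times_RX\to\cE$, $(a,x)\mapsto na+\nu(x)$, lifts to $X$ on the generic fiber.
By normality and finiteness, it lifts everywhere.
Thus $\cE$ acts on $X$.
The action morphism is smooth, since it differs from the projection to $X$ by an automorphism
of $\cE\times_RX$.

Call a closed subset of $X$ invariant if its inverse images under the action and the projection agree.
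The orbit of a closed point is mapped onto $\cE_k$ by $\nu$. Hence
\begin{equation}\label{eq:inv}
\text{a finite invariant set of closed points of $X$ is empty.}
\end{equation}
Applying this to the non-regular locus, we see that $X$ is regular.
Since $\cE_k$ is smooth, it acts on $D:=(X_k)_{\rm red}$, and \eqref{eq:inv} shows that $D$ is regular.
As $D$ is connected, it is integral. Therefore $X$ is the minimal regular model.

(2)
We have $H^0(\cE_k\times_kD,\cO)=\ell$, so the action is $\ell$-linear.
Let $S\subset\cE_\ell[n]\times_\ell D$ be the stabilizer group scheme over $D$,
and let $F$ be the function field of $D$.
Over an algebraically closed field, a finite subgroup scheme of an elliptic curve
is the inverse image of a group of torsion points under a power of Frobenius.
So the field of definition of $S_F$ is algebraic over $\ell$.
Since $D$ is normal, $\ell$ is algebraically closed in $F$.
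Hence $S_F=H_F$ for a subgroup scheme $H\subset\cE_\ell[n]$.
Taking the closure gives $H\times D\subset S$, so that $A=\cE_\ell/H$ acts on $D$.
The points with non-trivial stabilizer scheme in $A$ form a finite set,
which is invariant because $A$ is commutative.
By \eqref{eq:inv}, $A$ acts freely.

Multiplication by $n$ factors as $\cE_\ell\to A\xrightarrow{\psi}\cE_\ell$,
and $\nu$ induces a finite $\psi$-equivariant morphism $D\to\cE_\ell$.
Let $Z$ be its fiber over $0$.
The action morphism $A\times Z\to D$ is a base change of $\psi$,
so it is a torsor under $\ker\psi$. Hence
\[
H^0(Z,\cO_Z)^{\ker\psi}=H^0(D,\cO_D)=\ell .
\]
An affine scheme with a free action of a finite group scheme is a torsor over the spectrum of
its ring of invariants \cite[\S 12]{Mu}.
Thus $Z$ is a $\ker\psi$-torsor over $\ell$, and $D$ is an $A$-torsor.
The degree of $D\to\cE_\ell$ is $n^2/|H|$.
The morphism $\nu:X\to\cE$ is finite between regular surfaces, hence flat.
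Computing its degree at the generic point of $\cE_k$, we get
\[
n^2=m\cdot f\cdot\frac{n^2}{|H|}.
\]
Therefore $|H|=mf$.

(3)
Choose a finite extension $L/K$ and a point of $C(L)=X(\cO_L)$.
Its orbit map $h:\cE\otimes\cO_L\to X\otimes\cO_L$ is finite and equivariant,
and it is an isomorphism on generic fibers.
So $Q:=h_*\cO/\cO$ is equivariant.
Filter $\nu_*Q$ by the powers of the maximal ideal of $\cO_L$.
The graded pieces are coherent sheaves on an elliptic curve which are invariant under all
geometric translations. Their determinants are invariant too, so they have degree $0$.
Hence $\chi(Q)=0$, and the claim follows from Lemma \ref{lem:lambda}.
\end{proof}

\subsection{Multiplicative reduction.}

Assume that $E$ has multiplicative reduction.
Since $k$ is separably closed, $E$ is a Tate curve $E_q$. We set $N:=v_K(q)$.
By Hilbert's Theorem 90, the uniformization $E(K^{\rm sep})=K^{{\rm sep}\times}/q^{\ZZ}$ gives an injection
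\begin{equation}\label{eq:tate}
H^1(K,E)\hookrightarrow H^2(K,\ZZ)=\Hom(G_K,\QQ/\ZZ).
\end{equation}
Its image is the kernel of the cup product with $q$. So it consists of the characters
whose cyclic extension $L$ satisfies $q\in N_{L/K}(L^\times)$.

\begin{prop}\label{prop:mult}
Let $L/K$ be the cyclic extension attached to $C$.
Let $m$ be its ramification index, $\ell$ its residue field and $f:=[\ell:k]$.
\begin{enumerate}
\item[(1)]
$f$ divides $N$, and $C$ has type $\I_{N/f}$ over $\ell$ with multiplicity $m$.
\item[(2)]
$\delta(C)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)
We set $n:=mf=[L:K]$ and choose a generator $\sigma$ of $\Gamma:=\Gal(L/K)$.
By \eqref{eq:tate} over $L$, the torsor $C$ is split by $L$.
So $C$ is the quotient of $E_L$ by an action of $\Gamma$ in which $\sigma$ acts as the Galois
automorphism followed by the translation by some $a\in L^\times$ with $N_{L/K}(a)=q^j$.
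The image of this cocycle in $H^2(\Gamma,\ZZ)\cong\ZZ/n$ is $\pm j$, and it has order $n$.
Hence $\gcd(j,n)=1$. From $fv_L(a)=jN$ we get $f\mid N$.

The action extends to the minimal regular model $\cJ$ of $E_L$ over $\cO_L$.
The closed fiber of $\cJ$ is a cycle of $mN$ copies of $\PP^1_\ell$.
The Galois automorphism acts trivially on its dual graph, and the translation
rotates the graph by $v_L(a)=j\cdot mN/n$ steps.
This rotation has order $n$.
Thus $\Gamma$ acts freely on the components and on the closed points of $\cJ$,
and $h:\cJ\to X:=\cJ/\Gamma$ is \'etale.
Therefore $X$ is a regular model of $C$, and $X_k$ is $m$ times a cycle of $mN/n=N/f$
copies of $\PP^1_\ell$.

(2)
The morphism $\cJ\to X\otimes\cO_L$ is finite, and it is an isomorphism on generic fibers.
Let $Q$ be the cokernel of $\cO_X\otimes_R\cO_L\to h_*\cO_{\cJ}$. Then
\[
h^*Q\cong\cO_{\cJ}\otimes_{\cO_L}M,\qquad
M:=\operatorname{coker}\Bigl(\cO_L\otimes_R\cO_L\to\prod_{\Gamma}\cO_L\Bigr).
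\]
Since $M$ has finite length and $\chi(\cO_{\cJ_\ell})=0$, we get $n\chi(Q)=\chi(h^*Q)=0$.
By Lemma \ref{lem:lambda}, $\lambda(X)\otimes\cO_L=\lambda(\cJ)$.
The right hand side equals $\lambda(J)\otimes\cO_L$, because $J\otimes\cO_L$ has only
rational double points.
\end{proof}

\section{Additive Jacobians.}\label{sect:add}

\subsection{Tame descent.}\label{subsect:descent}

Assume that $E$ is tame and not semi-stable.
Let $d$ be the least integer prime to $p$ such that $E$ is semi-stable over
$K':=K(u)$, $u^d=t$. We set $R':=R[u]$ and $G:=\Gal(K'/K)$.
Let $\theta$ be the character of $G$ defined by $g(u)=\theta(g)u$.
There are two cases.
\begin{enumerate}
\item[(a)]
$E_{K'}$ extends to an elliptic curve $\cE'$ over $R'$.
By the minimality of $d$ and the criterion of N\'eron--Ogg--Shafarevich,
$G$ acts faithfully on $\cE'_k$. Hence $d\in\{2,3,4,6\}$.
\item[(b)]
$d=2$, and $E$ is the quadratic twist by $K'$ of a Tate curve $E_q$.
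\end{enumerate}
In both cases $(\ZZ/d)^\times\subset\{\pm1\}$.
Moreover, for a prime $l\ne p$, the rational Tate module $V_l(E)$ has neither invariants nor
coinvariants under $G_K$.

\begin{lem}\label{lem:pprimary}
The period of $C$ is a power of $p$.
\end{lem}

\begin{proof}
Let $l\neq p$ be a prime. The $l$-primary part of $H^1(K,E)$ is a quotient of $H^1(K,E[l^\infty])$.
Since $G_K$ is an extension of $\ZZ_l$ by a profinite group of order prime to $l$,
the latter group is isomorphic to the group of coinvariants of $E[l^\infty]$.
This is divisible of corank $0$, so it vanishes.
\end{proof}

Let $X'$ be the minimal regular model of $C_{K'}$.
We write $X'_k=mD$ with $D$ reduced, and we let $\ell$ and $f$ be as in section \ref{sect:ss}.
By Lemma \ref{lem:pprimary} and Propositions \ref{prop:good} and \ref{prop:mult},
$m$ and $f$ are powers of $p$.
The group $G$ acts on $X'$, and it acts $\ell$-linearly on $D$.
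The quotient $Y:=X'/G$ is a normal model of $C$. We set
\[
\beta:=\theta^m .
\]

\begin{lem}\label{lem:normal}
Let $x$ be a regular closed point of $D$ with stabilizer $G_x$.
Then $G_x$ acts on the conormal space of $D$ at $x$ by $\beta$.
\end{lem}

\begin{proof}
Choose a local equation $w$ of $D$ which is an eigenvector for $G_x$, with character $\beta_x$.
We have $u=cw^m$ for a unit $c$. Since $G_x$ acts trivially on the residue field of $x$,
we get $\beta_x^m=\theta|_{G_x}$. Now use $m^2\equiv1\bmod d$.
\end{proof}

\subsection{Potentially good reduction.}

Assume that we are in case (a).
By Proposition \ref{prop:good}, $D$ is a torsor under $A=\cE'_\ell/H$.
The action $\cE'\times X'\to X'$ is $G$-equivariant, since this holds on generic fibers.
So $H$ is stable under $G$, and $G$ acts faithfully on $A$, compatibly with its action on $D$.
Let $\alpha_0$ and $\alpha$ be the characters of $G$ on the cotangent spaces of $\cE'_\ell$ and $A$ at
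the origin. They are faithful, because $d$ is prime to $p$.
We define $\epsilon(C),\epsilon(E)\in(\ZZ/d)^\times$ by
\[
\alpha=\beta^{\epsilon(C)},\qquad\alpha_0=\theta^{\epsilon(E)} .
\]
The second definition is the first one for the trivial torsor.

\begin{lem}\label{lem:sign}
$\epsilon(E)=f\,\epsilon(C)$.
\end{lem}

\begin{proof}
Let $p^a$ be the order of the identity component of $H$.
A local parameter of $A$ at the origin pulls back to a function with a zero of order $p^a$
on $\cE'_\ell$. Hence $\alpha=\alpha_0^{p^a}$.

We claim that $p^a\equiv mf\bmod d$.
If $\cE'_k$ is supersingular, then the $p$-group $H$ is connected,
and $p^a=|H|=mf$ by Proposition \ref{prop:good}.
If $\cE'_k$ is ordinary, then $G$ acts faithfully on its $p$-adic Tate module $\ZZ_p$.
So $p\equiv1\bmod d$, and both sides are congruent to $1$.

It follows that $\alpha=\theta^{\epsilon(E)mf}=\beta^{\epsilon(E)f}$.
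Since $f^2\equiv1\bmod d$, the lemma holds.
\end{proof}

\begin{prop}\label{prop:potgood}
$C$ has type $T$ over $\ell$ with multiplicity $m$, where $T$ is given by the following table.
The type of $E$ is $T^f$.
\[
\begin{array}{c|cccc}
d&2&3&4&6\\ \hline
\epsilon(C)=1&\I_0^*&\IV&\III&\II\\
\epsilon(C)=-1&\I_0^*&\IV^*&\III^*&\II^*
\end{array}
\]
\end{prop}

\begin{proof}
If $g\in G$ has order $2,3,4,6$, then $g-1$ is an isogeny of $A$ of degree $4,3,2,1$ respectively.
This degree is prime to $p$.
The fixed scheme of $g$ in $D$ is a torsor under $\ker(g-1)$, so it consists of $4,3,2,1$ points
with residue field $\ell$.
Taking a fixed point of a generator as the origin, we identify $D$ with $A$ equivariantly.
For $d=2,3,4,6$, the non-free orbits have stabilizers of orders
\[
(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6)
\]
respectively, and $D/G\cong\PP^1_\ell$.
Outside these orbits $X'\to Y$ is \'etale.
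So $Y$ is regular there, and $D/G$ has multiplicity $md$ in $Y_k$.

Let $x$ be a point whose stabilizer has order $r>1$.
By Lemma \ref{lem:normal}, there are regular parameters $z,w$ at $x$ with characters $\alpha,\beta$,
such that $w$ defines $D$. Then $t$ is an invariant unit times $(w^r)^{md/r}$.
By Lemma \ref{lem:quotient}, the image of $x$ in $Y$ is resolved by a chain of curves $\PP^1_\ell$
attached to $D/G$. Their multiplicities are
\[
\frac{md}{r}\quad\text{if }\epsilon(C)=1,\qquad\qquad
\frac{md}{r}\,(r-1,r-2,\dots,1)\quad\text{if }\epsilon(C)=-1 .
\]
This gives the table.
The same computation applies to $E$, with $\epsilon(E)$ in place of $\epsilon(C)$.
So the last claim follows from Lemma \ref{lem:sign}.
\end{proof}

\subsection{Potentially multiplicative reduction.}

Assume that we are in case (b). Then $p$ is odd. We set $N:=v_K(q)$.

\begin{prop}\label{prop:potmult}
$f$ divides $N$, and $C$ has type $\I^*_{N/f}$ over $\ell$ with multiplicity $m$.
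The type of $E$ is $\I_N^*$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:mult}, $f$ divides $2N$.
Since $f$ is odd, $n:=N/f$ is an integer, and $D$ is a cycle of $2n$ curves.
Let $g$ be the generator of $G$.
For $l\neq p$, the first cohomology of the dual graph is $H^1(D,\QQ_l)$,
which embeds equivariantly in $H^1(C_{\bar K},\QQ_l)=V_l(E)^\vee$.
The latter has no $G_K$-invariants.
Hence $g$ acts on the dual graph as a reflection.

Suppose that $g$ fixes a node and exchanges its branches.
Let $w$ be a local equation of one branch. Then $u=c\,(w\,g(w))^m$ for a unit $c$,
and $g(u)=-u$ gives $g(c)=-c$.
This is impossible, since $g$ acts trivially on the residue field.

Therefore $g$ preserves two opposite components, and exchanges the two nodes on each of them.
On each of these components it has two fixed points, which are $\ell$-rational.
There are no other fixed points.
So $Y_k$ is a chain of $n+1$ curves $\PP^1_\ell$ of multiplicity $2m$.
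At the four fixed points, $g$ acts by $-1$ along $D$, and by $\beta(g)=-1$ on the conormal space.
By Lemma \ref{lem:quotient}, each of their images is resolved by one curve of multiplicity $m$.
This is the configuration $\I_n^*$. The claim for $E$ is the case of the trivial torsor.
\end{proof}

\subsection{Comparison of the types.}

\begin{thm}\label{thm:main}
Let $C$ be a genus one curve over $K$.
Assume that $p\geq5$, or more generally that its Jacobian $E$ is tame.
\begin{enumerate}
\item[(1)]
$C$ has invariants $(T,m,f)$ in the sense of Definition \ref{defn:type}, and its index is $mf$.
Here $d(T)$ is prime to $p$ and $f$ is a power of $p$.
If $d(T)>1$, then $m$ is also a power of $p$.
\item[(2)]
$E$ has Kodaira type $T^f$.
\end{enumerate}
In particular, $T$ is determined by the type of $E$ and by $f$.
\end{thm}

\begin{proof}
Propositions \ref{prop:good}, \ref{prop:mult}, \ref{prop:potgood} and \ref{prop:potmult}
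cover all tame Jacobians. The index is given by Lemma \ref{lem:index}.
\end{proof}

By \cite{AKW}, the Fourier--Mukai partners of $C$ are the curves $\Pic^a_C$
with $a$ prime to the period of $C$.

\begin{cor}
If $E$ is tame, then all Fourier--Mukai partners of $C$ have the same invariants $(T,m,f)$.
\end{cor}

\begin{proof}
Let $C_1=\Pic^a_C$ be a partner, with invariants $(T_1,m_1,f_1)$.
There are $K$-morphisms $C\to C_1$ and $C_1\to C$, so the two indices agree.
Let $O$ be the local ring of a component of multiplicity $m$ in a regular model of $C$.
By properness, $\Spec O$ maps to the regular model of $C_1$, whose special fiber is
$m_1$ times a Cartier divisor. Hence $m_1\mid m$, and by symmetry $m_1=m$.
Thus $f_1=f$. Both curves have Jacobian $E$, so $T_1=T$.
\end{proof}

\subsection{The defect and the canonical bundle formula.}

\begin{thm}\label{thm:defect}
Under the assumptions of Theorem \ref{thm:main},
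\[
\delta(C)=\frac{f\,e(T)-e(T^f)}{12}.
\]
Thus $\delta(C)=0$ for $T=\I_n$, $\delta(C)=(f-1)/2$ for $T=\I_n^*$,
and $\delta(C)=\lfloor fe(T)/12\rfloor$ for the other types.
\end{thm}

\begin{proof}
The semi-stable case was proved in section \ref{sect:ss}.
So we use the notation of subsection \ref{subsect:descent}.
In case (b) we set $\alpha:=\beta$ and $\epsilon(C):=1$.
We first compute the Euler characteristic $\chi_G(\cO_{X'_k})$ in the representation ring of $G$ over $k$.

The line bundle $\cO_D(-D)$ has degree $0$ on each component, and its $m$-th power is trivial.
In case (a) it is also a $G$-fixed point of $\Pic^0(D)$, so its order is prime to $p$.
In case (b) the group $\Pic^0(D)=\ell^\times$ has no $p$-torsion.
Hence $\cO_D(-D)$ is trivial in both cases.
By Lemma \ref{lem:normal}, it is $\cO_D\otimes\beta$ as an equivariant line bundle.
The character of $H^1(D,\cO_D)$ is $\alpha^{-1}$.
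This follows from Serre duality in case (a), and from $H^1(D/G,\cO)=0$ in case (b).
Filtering $\cO_{mD}$ by the powers of the ideal of $D$, we get
\[
\chi_G(\cO_{X'_k})=f\,(1-\alpha^{-1})(1+\beta+\dots+\beta^{m-1}).
\]
Since $\beta^m=\theta$, this is equal to
\[
\begin{cases}
f\,(1-\theta) & \text{if }\epsilon(C)=-1,\\
f\,(1-\theta^{-1}) & \text{if }\epsilon(C)=1,\ m\equiv1 \bmod d,\\
f\,(\theta^2-\theta) & \text{if }\epsilon(C)=1,\ m\equiv-1 \bmod d.
\end{cases}
\]
Let $\wt$ be the additive function with $\wt(\theta^{-i})=i$ for $0\leq i<d$.
We set $c(C):=1$ if $\epsilon(C)=1$, and $c(C):=d-1$ if $\epsilon(C)=-1$.
In all three cases,
\[
\wt\bigl(\chi_G(\cO_{X'_k})\bigr)=-f\,c(C).
\]

We apply Lemma \ref{lem:det} to $M=H^1(X',\cO_{X'})$.
By base change, $\chi_G(\cO_{X'_k})=1-[M]$, and we have $M^G=H^1(Y,\cO_Y)$.
Since $Y$ has rational singularities, a regular model $X$ of $C$ satisfies
\[
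\lambda(X)\otimes R'=u^{f c(C)}\lambda(X').
\]
The same formula holds for $E$, with $f=1$. As $\delta(C_{K'})=0$, we obtain
\[
\delta(C)=\frac{f\,c(C)-c(E)}{d}.
\]
In case (a), the table of Proposition \ref{prop:potgood} shows that $c(C)/d=e(T)/12$
and $c(E)/d=e(T^f)/12$.
In case (b) with $T=\I_n^*$, we get $\delta(C)=(f-1)/2=(f(n+6)-(fn+6))/12$.
\end{proof}

The defect is the term which has to be added to the formula of Bombieri and Mumford \cite{BM}
when the canonical divisor is compared with that of the Jacobian.

\begin{cor}\label{cor:canonical}
Assume that $E$ is tame. Let $X$ be the minimal regular model of $C$ and write $X_k=mF$.
Let $\eta\in V^\vee=H^0(C,\omega_C)$ be a N\'eron differential of $E$, that is, a generator of $\lambda(J)^\vee$.
As a rational section of $\omega_{X/R}$, it has divisor
\[
\Bigl(\tau(X)+\frac{fe(T)-e(T^f)}{12}\Bigr)X_k+aF,\qquad 0\leq a<m .
\]
\end{cor}

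\begin{proof}
By minimality, $\omega_{X/R}$ has degree $0$ on each component of $X_k$.
So the divisor of $\eta$ is $bF$ for an integer $b$, and
$H^0(X,\omega_{X/R})=t^{-\lfloor b/m\rfloor}R\eta$.
By duality, this module is $\Lambda(X)^\vee=t^{-\tau(X)-\delta(C)}R\eta$.
Hence $\lfloor b/m\rfloor=\tau(X)+\delta(C)$.
\end{proof}

\begin{cor}
Let $\pi:X\to B$ be a morphism from a regular projective surface onto a regular projective curve
over a field of characteristic $p\geq5$, whose generic fiber is a genus one curve.
Let $(T_b,m_b,f_b)$ be the invariants over the completed strict henselization at a closed point $b$.
Then
\[
12\,\chi(\cO_X)=\sum_{b\in B}f_b\,e(T_b)\deg b .
\]
\end{cor}

\begin{proof}
We have $\chi(\cO_X)=-\deg\det R^1\pi_*\cO_X$.
So $\chi(\cO_X)$ exceeds the corresponding number for the Jacobian fibration by $\sum_b\delta_b\deg b$.
For the Jacobian fibration, $12\chi(\cO)$ is the degree of the minimal discriminant,
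which is $\sum_be(T_b^{f_b})\deg b$. Now apply Theorem \ref{thm:defect}.
\end{proof}

\section{Curves with prescribed invariants.}\label{sect:exist}

\subsection{Base change of multiple fibers.}

Assume that $k$ is imperfect, and choose $s\in k\setminus k^p$.
We set $k_0:=\overline{\FF}_p\subset k$.
Let $f$ be a power of $p$, let $m\geq1$, and set $n:=mf$.
We embed $K_0:=k_0((w))$ in $K':=k((u))$ by
\[
w=s\,u^f .
\]

\begin{lem}\label{lem:convert}
\begin{enumerate}
\item[(1)]
Let $L_0/K_0$ be a cyclic extension of degree $n$.
Then $L:=L_0K'$ is cyclic of degree $n$ over $K'$, with ramification index $m$ and residue degree $f$.
\item[(2)]
Assume that $n$ is a power of $p$.
Let $C_0$ be a genus one curve of period $n$ over $K_0$ whose Jacobian has good supersingular reduction.
Then $C_0\otimes K'$ has invariants $(\I_0,m,f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O$ be a discrete valuation ring dominating $k[[u]]$, with valuation $v_O$.
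Suppose that $w=cy^n$ for some $y\in O$ and some unit $c$ with residue $1$.
Then $v_O(u)=m\,v_O(y)$, and $y^m/u$ is a unit whose $f$-th power has residue $s$. Hence
\begin{equation}\label{eq:obs}
m\mid v_O(u),\quad\text{and the residue field of $O$ contains $s^{1/f}$.}
\end{equation}

(1)
The extension $L_0/K_0$ is totally ramified, and a suitable uniformizer $y$ of $L_0$ satisfies the
hypothesis for $O=\cO_L$. Since $[L:K']\leq mf$, the claim follows from \eqref{eq:obs}.

(2)
The Brauer group of $K_0$ is trivial, so the index of $C_0$ equals its period.
By Proposition \ref{prop:good} and Lemma \ref{lem:index}, the minimal model $X_0$ of $C_0$ has special
fiber $nD_0$, where $D_0$ is a supersingular elliptic curve.
The line bundle $\cO_{D_0}(-D_0)$ is killed by $n$, hence trivial.
Choose a trivializing section whose $n$-th power is the class of $w$.
Near any point of $D_0$ it lifts to a local equation $y$ of $D_0$, and $w=cy^n$ with $c\equiv1\bmod y$.

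Let $(\I_0,m_1,f_1)$ be the invariants of $C_0\otimes K'$, and let $O$ be the local ring of its minimal
model at the generic point of the special fiber.
By properness, $\Spec O$ maps to $X_0$. So \eqref{eq:obs} gives $m\mid m_1$ and $f\mid f_1$.
On the other hand, the index $m_1f_1$ divides $n$. Hence $m_1=m$ and $f_1=f$.
\end{proof}

\subsection{The existence theorem.}

\begin{thm}\label{thm:exist}
Let $K=k((t))$ with $k$ imperfect.
Let $T$ be a type with $d(T)$ prime to $p$, let $f$ be a power of $p$, and let $m\geq1$.
If $d(T)>1$, assume that $m$ is a power of $p$.
Then there is a genus one curve over $K$ with tame Jacobian and invariants $(T,m,f)$.
\end{thm}

\begin{proof}
We set $d:=d(T)$, $u^d=t$ and $G:=\Gal(K'/K)$, and keep the notation above.
The group $G$ preserves $K_0$, and it acts on $w$ by the faithful character $\theta^f$.

(1)
Assume that $T=\I_r$, so that $K'=K$.
By Kummer theory and Artin--Schreier--Witt theory, $K_0$ has a cyclic extension of degree $n$.
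Let $L$ be as in Lemma \ref{lem:convert} (1).
If $r>0$, we take $q=N_{L/K}(a)$ with $v_L(a)=r$, and apply Proposition \ref{prop:mult}.
If $r=0$, we embed $\Gamma:=\Gal(L/K')$ in $A_0(k_0)$ for an ordinary elliptic curve $A_0$ over $k_0$.
The diagonal action of $\Gamma$ on $A_0\times\Spec\cO_L$ is free, so
\begin{equation}\label{eq:diag}
(A_0\times\Spec\cO_L)/\Gamma
\end{equation}
is a regular model with invariants $(\I_0,m,f)$.

From now on we assume that $d>1$, and we write $n=p^a$.
It is enough to find a tame elliptic curve $E$ of type $T^f$ over $K$,
and a $G$-invariant class of $p$-power order in $H^1(K',E)$ whose torsor has the given $m$ and $f$.
Indeed, such a class descends to $K$, since $d$ is prime to $p$.
By Propositions \ref{prop:potgood} and \ref{prop:potmult}, the resulting curve has invariants
$(T_1,m,f)$ with $T_1^f=T^f$. Hence $T_1=T$.

For $i>0$ prime to $p$, let $\psi_i\in H^1(K_0,\ZZ/n)$ be the Artin--Schreier--Witt character of the
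Witt vector $(w^{-i},0,\dots,0)$ of length $a$. It has order $n$.
If $d\mid p-1$, then $G$ acts on $\psi_i$ through the Teichm\"uller lift of $\theta^{-fi}$.

(2)
Assume that $T=\I_r^*$ with $r>0$.
Let $L/K'$ be the extension defined by $\psi_1$.
Since $G$ acts on $\psi_1$ by $-1$, the extension $L/K$ is dihedral.
Let $L_1$ be the fixed field of an involution. Then $L=L_1K'$, and $L_1/K$ has residue degree $f$.
Let $q$ be the norm to $K$ of an element of $L_1$ of valuation $r$.
Then $v_K(q)=fr$, and $q$ is a norm from $L$ to $K'$.
By \eqref{eq:tate}, $\psi_1$ defines a class in $H^1(K',E_q)$ on which $G$ acts by $-1$.
This class is invariant for the quadratic twist $E$ of $E_q$, which has type $\I^*_{fr}$.
It has the given $m$ and $f$ by Proposition \ref{prop:mult}.

(3)
For the other types, we take an elliptic curve $A_0$ over $k_0$ with an automorphism of order $d$.
An embedding $G\to\Aut(A_0)$ defines a twist $E$ of $A_0$ over $K$.
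Composing the embedding with inversion changes the sign of $\epsilon(E)$,
so we may assume that $E$ has type $T^f$.

Assume that $A_0$ is ordinary. Then $d\mid p-1$, and $G$ acts on $A_0(k_0)[n]\cong\ZZ/n$ through a
Teichm\"uller character. So for a suitable $i$, the class $\psi_i\in H^1(K_0,A_0(k_0)[n])$ is $G$-invariant.
Its image in $H^1(K',E)$ has the model \eqref{eq:diag}, as required.

Assume that $A_0$ is supersingular.
By Lemma \ref{lem:convert} (2), it is enough to show that the group
$P:=H^1(K_0,A_0)[p^\infty]^G$ has an element of order $n$.
The group scheme $A_0[p]$ is an extension of $\boldsymbol{\alpha}_p$ by $\boldsymbol{\alpha}_p$,
and $H^2(K_0,\boldsymbol{\alpha}_p)=0$ in flat cohomology.
So $H^1(K_0,A_0)$ is $p$-divisible, and so is its direct summand $P$.
It remains to see that $P\neq0$.
For a suitable $i>0$ prime to $p$, the class of $w^{-i}$ in
$H^1(K_0,\boldsymbol{\alpha}_p)=K_0/K_0^p$ is $G$-invariant, where $\boldsymbol{\alpha}_p\subset A_0$.
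The kernel of $H^1(K_0,\boldsymbol{\alpha}_p)\to H^1(K_0,A_0)$ is the image of
$(A_0/\boldsymbol{\alpha}_p)(k_0[[w]])$. So it consists of classes of elements of $k_0[[w]]$,
and it does not contain the class of $w^{-i}$. Hence $P\neq0$.
\end{proof}

\subsection{Examples.}

\begin{ex}\label{ex:five}
In characteristic $5$, we consider the morphism
\[
\mathbb A^3\to\mathbb A^2,\qquad(x,y,z)\mapsto(t,s)=(y^2-x^3,\ z^5+xy).
\]
Let $R$ be the completed strict henselization of $\mathbb A^2$ at the generic point of the line $t=0$.
Let $W$ be the projective Weierstrass model $y^2=x^3+t$ over $\FF_5[t]$. It is a smooth surface.
On its generic fiber $E_1$ we have $d(xy)=t\,dx/y$.
For the parameter $\xi:=x/y$ along the zero section, $xy=\xi^{-5}+h$,
where $h$ is regular along this section and divisible by $t$.
Hence the equations
\begin{equation}\label{eq:cover}
z^5=s-xy,\qquad z_1^5=s-h\qquad(z_1=z+\xi^{-1})
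\end{equation}
define a finite flat cover of $W\times\mathbb A^1$.
Solving for $s$, we see that its total space is smooth.
So it gives a regular model $X$ over $R$.
The generic fiber $C$ is smooth, because $t\,dx/y$ has no zero.

The morphism $C\to E_1$ is purely inseparable of degree $5$, so it is the relative Frobenius.
Thus $C$ has genus one, and its Jacobian is $y^2=x^3+b$ with $b^5\in tK^{\times6}$.
Therefore
\[
E:\ y^2=x^3+t^5,
\]
which has type $\II^*$.
On the other hand, $X_k$ is an integral curve with function field $k(s^{1/5})(\xi)$,
and it is homeomorphic to the cuspidal fiber of $W$.
So $C$ has invariants $(\II,1,5)$.

If we replace $t$ by $t^5$ in the definition of $W$, and pull \eqref{eq:cover} back to
the minimal resolution, then the same argument gives a curve with invariants $(\II^*,1,5)$.
Its special fiber has nine components, while its Jacobian $y^2=x^3+t$ has type $\II$.
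By Theorem \ref{thm:defect}, its defect is $4$.
\end{ex}

\begin{ex}\label{ex:wild}
The tameness assumption is needed for $p=2,3$ (cf.~\cite{Sz}, \cite[\S 9]{LLR}).
Let $K=k((t))$ and $s\in k\setminus k^p$. We consider
\[
\begin{aligned}
x^3+sy^3+tz^3+txyz&=0 &&\text{in }\PP^2 &&(p=3),\\
y^2+txzy&=sx^4+tz^4 &&\text{in }\PP(1,2,1)&&(p=2).
\end{aligned}
\]
Each equation defines a regular model of a genus one curve.
The special fiber is integral with normalization $\PP^1_\ell$, where $\ell=k(s^{1/p})$,
and its singular point $x=y=0$ is $k$-rational.
For a curve of type $T$ over $\ell$, every closed point of the minimal model has residue field
containing $\ell$.
So these curves have no type in the sense of Definition \ref{defn:type}.
\end{ex}

\section{Appendix}

\subsection{Tame cyclic quotient singularities}

\begin{lem}\label{lem:quotient}
Let $O$ be a two-dimensional regular local ring, essentially of finite type over $R$,
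with residue field $\ell$.
Let $g$ be an $R$-automorphism of order $r>1$ prime to $p$ which acts trivially on $\ell$.
Assume that there are regular parameters $z,w$ with
\[
g(z)=\zeta^{\epsilon}z,\qquad g(w)=\zeta w,
\]
where $\zeta$ is a primitive $r$-th root of unity and $\epsilon=\pm1$.
Then $B:=O^g$ has a rational singularity.
It has a resolution on which the divisor of $w^r$ is a normal crossings chain
with nodes of residue field $\ell$.
The chain begins with the strict transform of $w=0$, and its other members are exceptional
curves $\PP^1_\ell$. The multiplicities are $(r,1)$ if $\epsilon=1$, and
$(r,r-1,\dots,1)$ if $\epsilon=-1$.
\end{lem}

\begin{proof}
The rings $B$ and $O$ have the same residue field, so $O=B[z,w]$ by Nakayama's lemma.
By averaging, the maximal ideal of $B$ is generated by the non-constant invariant monomials in $z,w$.
The monoid of invariant monomials has rank $2=\dim B$.
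Hence it makes $B$ logarithmically regular in the sense of Kato \cite[(2.1)]{Ka}.
By \cite[\S\S 10, 11]{Ka}, a regular subdivision of the corresponding cone gives a resolution
on which the higher direct images of the structure sheaf vanish.
Its boundary has normal crossings, and its exceptional curves are those of the toric resolution over $\ell$.

The cone is the first quadrant, with the lattice $\ZZ^2+\ZZ\cdot\frac1r(\epsilon,1)$.
We subdivide it by the ray through $\frac1r(1,1)$ if $\epsilon=1$,
and by the rays through $\frac1r(r-i,i)$, $0<i<r$, if $\epsilon=-1$.
The order of $w^r$ along a ray is $r$ times the second coordinate of its primitive vector.
\end{proof}

\subsection{Determinants of invariants}

Let $R'=R[u]$, $G$ and $\theta$ be as in subsection \ref{subsect:descent}.
For a finitely generated $R'$-module $M$ with a semi-linear action of $G$, we set
\[
[M]:=[M\otimes_{R'}k]-[\Tor_1^{R'}(M,k)]
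\]
in the representation ring of $G$ over $k$.
Recall that $\wt(\theta^{-i})=i$ for $0\leq i<d$.

\begin{lem}\label{lem:det}
As lattices in $\det(M\otimes K')$, we have
\[
{\det}_R(M^G)\otimes R'=u^{\wt[M]}\,{\det}_{R'}M .
\]
\end{lem}

\begin{proof}
Taking invariants is exact, so both sides are multiplicative in short exact sequences.
The module $M$ has a two-term equivariant resolution by direct sums of free modules $R'x$,
where $x$ is an eigenvector. So we may assume that $M=R'x$.
If $x$ has character $\theta^{-i}$ with $0\leq i<d$, then $M^G=Ru^ix$, and the formula holds.
\end{proof}

\begin{thebibliography}{AKW}

\bibitem[AKW]{AKW}
B.~Antieau, D.~Krashen, M.~Ward,
{\it Derived categories of torsors for abelian schemes},
Adv. Math. {\bf 306} (2017), 1--23.

\bibitem[BM]{BM}
E.~Bombieri, D.~Mumford,
{\it Enriques' classification of surfaces in char.~$p$, II},
Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

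\bibitem[Ka]{Ka}
K.~Kato,
{\it Toric singularities},
Amer. J. Math. {\bf 116} (1994), 1073--1099.

\bibitem[KU]{KU}
T.~Katsura, K.~Ueno,
{\it On elliptic surfaces in characteristic $p$},
Math. Ann. {\bf 272} (1985), 291--330.

\bibitem[Ko]{Ko}
K.~Kodaira,
{\it On compact analytic surfaces, II, III},
Ann. of Math. {\bf 77} (1963), 563--626; {\bf 78} (1963), 1--40.

\bibitem[Liu]{Liu}
Q.~Liu,
{\it Algebraic geometry and arithmetic curves},
Oxford University Press, 2002.

\bibitem[LLR]{LLR}
Q.~Liu, D.~Lorenzini, M.~Raynaud,
{\it N\'eron models, Lie algebras, and reduction of curves of genus one},
Invent. Math. {\bf 157} (2004), 455--518.

\bibitem[Mi]{Mi}
K.~Mitsui,
{\it Models of torsors under elliptic curves},
Publ. Math. Besan\c{c}on Alg\`ebre Th\'eorie Nr. (2017), 79--108.

\bibitem[Mu]{Mu}
D.~Mumford,
{\it Abelian varieties},
Oxford University Press, 1970.

\bibitem[Sz]{Sz}
M.~Szydlo,
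{\it Elliptic fibers over non-perfect residue fields},
J. Number Theory {\bf 104} (2004), 75--99.

\end{thebibliography}

\end{document}
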